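\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of almost global existence]
{A short proof of almost global existence for cubic wave equations
in the plane with almost critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fang and Wang on almost global
existence for two-dimensional wave equations that are cubic in the
derivatives, with small data in $H^s\times H^{s-1}$, $s>3/2$, having
angular regularity $b>1/2$. The endpoint Strichartz estimate is obtained,
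in the stronger norm $L^2_tL^2_\theta L^\infty_r$, by applying
Plancherel's theorem on a line and averaging over the lines through the
origin. The nonlinear problem is then reduced to the ordinary product rule
in $H^{s-1}\cap L^\infty$. In the last section we recover the
non-endpoint estimates by the same method.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the almost global existence
theorem of Fang and Wang \cite{FW}, for the full range of indices and the
full class of nonlinearities. The main observation is that the Strichartz
estimate behind that theorem is an average of $L^2$ estimates on lines.

Write $\Box=\pa_t^2-\Delta$ and $\pa=(\pa_t,\pa_1,\pa_2)$. Given
polynomials $P_\alpha$, $\alpha\in\N^3$, we study the problem
\begin{equation}\label{SLW}
\Box u=N(u):=\sum_{|\alpha|=3}P_\alpha(u)(\pa u)^\alpha,
\qquad (u,\pa_tu)|_{t=0}=(f,g),
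\end{equation}
on $[0,T]\times\R^2$. For smooth compactly supported data of size $\ep$,
the classical lower bound for the lifespan is $\exp(c\ep^{-2})$ (see
\cite{So}), and Zhou \cite{Zh} showed that this order cannot be improved
for the nonlinearity $|\pa_tu|^3$. When the $P_\alpha$ are constant, the
scale-invariant Sobolev index is $3/2$.

Let $(r,\theta)$ be polar coordinates and $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$.
We say that a function has \emph{mode} $k\in\Z$ if it has the form
$a(r)e^{ik\theta}$. Rotations act unitarily on $H^s(\R^2)$, so each
$f\in H^s$ is an $H^s$-orthogonal sum $\sum_kf_k$ with $f_k$ of mode $k$.
The Sobolev space $H^{s,b}_\theta$ with angular regularity $b$ has the norm
\begin{equation}\label{angular}
\|f\|_{H^{s,b}_\theta}=\|(1-\pa_\theta^2)^{b/2}f\|_{H^s}
=\Big(\sum_k\jb{k}^{2b}\|f_k\|_{H^s}^2\Big)^{1/2}.
\end{equation}
We write $H^b_\theta$ for the Sobolev space on the circle and $L^q_T$ for
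$L^q_t([0,T])$.

\begin{thm}[Fang--Wang {\cite[Theorem 1.1]{FW}}]\label{thm-main}
Let $s>3/2$ and $b>1/2$. There are $\ep_0,c>0$ with the following
property. If $\|f\|_{H^{s,b}_\theta}+\|g\|_{H^{s-1,b}_\theta}\le\ep\le\ep_0$
and $T=\exp(c\ep^{-2})$, then \eqref{SLW} has a unique solution with
\begin{equation}\label{class}
(u,\pa_tu)\in C([0,T];H^{s,b}_\theta\times H^{s-1,b}_\theta),
\qquad \pa u\in L^2_TL^\infty_rH^b_\theta .
\end{equation}
\end{thm}

The linear estimate that we use is stated in the norm
\[
\|h\|_{L^2_\theta L^\infty_r}=\Big(\int_0^{2\pi}
\operatorname*{ess\,sup}_{r>0}|h(r\cos\theta,r\sin\theta)|^2\,d\theta\Big)^{1/2}.
\]

\begin{thm}\label{thm-Stri}
Let $D=\sqrt{-\Delta}$ on $\R^2$ and $\gamma>1/2$. For all $T>0$,
\begin{equation}\label{Stri}
\|e^{\pm itD}f\|_{L^2_TL^2_\theta L^\infty_r}
\le C_\gamma(\ln(2+T))^{1/2}\|f\|_{H^\gamma}.
\end{equation}
\end{thm}

Fang and Wang proved \eqref{Stri} for the smaller norm
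$L^2_TL^\infty_rL^2_\theta$. Building on Smith, Sogge and Wang \cite{SSW}
and Sterbenz \cite{St}, they localize in frequency, expand in Bessel
functions, and estimate an oscillatory kernel uniformly in the order of
the Bessel function. Their nonlinear argument then requires fractional
Leibniz rules in the angular spaces. Two later works take a different
route, through the local energy estimates of Keel, Smith and Sogge
\cite{KSS}. Jiang, Wang and Yu \cite[Theorem 1.3]{JWY} deduce from them an
$L^2_TL^\infty_x$ bound that costs more than half an angular derivative;
for estimates without angular loss they return to Bessel functions.
Hidano, Jiang, Lee and Wang \cite{HJLW} combine them with a fractional
chain rule for Muckenhoupt weights. They obtain almost global existence,
and unconditional uniqueness, for radial data, $3/2<s<2$, and linear
combinations of $|\pa_tu|^3$ and $|\nabla u|^3$.

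None of these tools is needed here. Once the supremum in $r$ is placed
inside the angular integral, each line through the origin can be treated
separately by the Cauchy--Schwarz inequality and Plancherel's theorem, and
the logarithm appears as a truncation of $\int d\phi/|\sin\phi|$. In the
nonlinear problem we take the sum over modes \emph{after} all space-time
norms. Angular regularity then enters only through convolution of
sequences. Beyond basic Fourier analysis and Sobolev embedding, the proof
of Theorem \ref{thm-main} quotes one result, the classical product rule
(\cite{KP}, \cite[Lemma A.8]{TaoBook}): for $\sigma>0$ and
$h_1,h_2\in H^\sigma\cap L^\infty(\R^2)$,
\begin{equation}\label{Moser}
\|h_1h_2\|_{H^\sigma}\le C_\sigma\big(\|h_1\|_{L^\infty}\|h_2\|_{H^\sigma}
+\|h_2\|_{L^\infty}\|h_1\|_{H^\sigma}\big).
\end{equation}

\begin{rem}
Several of the individual devices are well known. Changing variables to
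apply Plancherel's theorem in time is the usual proof of local smoothing,
as in Kenig, Ponce and Vega \cite{KPV}. Using a fixed-time bound where a
global one degenerates, at the cost of a logarithm, is the idea of
\cite{KSS}. Tao \cite{Tao} reduces to single modes, and combines a
one-dimensional Sobolev inequality with Plancherel's theorem, for the
Schr\"odinger equation. The plan of solving a cubic equation by an angular
$L^2_t$ estimate comes from \cite{MNNO} and \cite{FW}. Lemma
\ref{lem-mult} is a variant of the Brezis--Gallouet inequality \cite{BG},
and plays the role of \cite[Lemma 3.2]{FW}.
\end{rem}

Section 2 contains the proof of Theorem \ref{thm-Stri}, and Section 3 that
of Theorem \ref{thm-main}. Section 4 records two by-products that are not
used in these proofs. Functions are complex valued, and the constants
implicit in $\lesssim$ never depend on $T$ or on a mode.

\section{Strichartz estimates}

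In this section we prove Theorem \ref{thm-Stri} in two steps. By density
and Fatou's lemma we may assume that $f$ is a Schwartz function, and by
complex conjugation it is enough to treat $e^{itD}$.

\subsection{Restriction to a line}
Define
\[
w(\xi)=\begin{cases}1,&|\xi_2|\le 1/T,\\
|\xi|/|\xi_2|,&|\xi_2|>1/T.\end{cases}
\]

\begin{lem}\label{lem-line}
If $\mu>1/2$, then
\[
\int_0^T\sup_{x_1\in\R}|e^{itD}f(x_1,0)|^2\,dt
\lesssim\int_{\R^2}\jb{\xi}^{2\mu}w(\xi)|\hat f(\xi)|^2\,d\xi .
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{G}
e^{itD}f(x_1,0)=\frac1{4\pi^2}\int e^{ix_1\xi_1}G(t,\xi_1)\,d\xi_1,
\qquad G(t,\xi_1)=\int e^{it|\xi|}\hat f(\xi)\,d\xi_2 .
\end{equation}
By Cauchy--Schwarz,
$\sup_{x_1}|e^{itD}f(x_1,0)|^2\lesssim\int\jb{\xi_1}^{2\mu}|G(t,\xi_1)|^2d\xi_1$.
So it suffices to show, for each fixed $\xi_1$, that
\begin{equation}\label{fibre}
\int_0^T|G(t,\xi_1)|^2\,dt\lesssim\int w|\hat f|^2\,d\xi_2 .
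\end{equation}
Split $G=G_0+G_++G_-$ according to the ranges $|\xi_2|\le1/T$ and
$\pm\xi_2>1/T$. Cauchy--Schwarz gives
$|G_0|^2\le\frac2T\int w|\hat f|^2d\xi_2$, which we integrate over
$[0,T]$. On each of the other two ranges, $\tau=|\xi|$ is a strictly
monotone function of $\xi_2$ with $|d\xi_2/d\tau|=w$. Thus
$G_\pm=\int e^{it\tau}w\hat f\,d\tau$, and Plancherel's theorem gives
\[
\int_\R|G_\pm|^2\,dt=2\pi\int w^2|\hat f|^2\,d\tau
=2\pi\int_{\pm\xi_2>1/T}w|\hat f|^2\,d\xi_2 .
\]
This proves \eqref{fibre}.
\end{proof}

\subsection{Averaging over lines}
Fix $\mu\in(1/2,\gamma)$ and let $R_\theta$ be the rotation by $\theta$.
Rotations commute with $e^{itD}$ and with the Fourier transform. Applying
Lemma \ref{lem-line} to $f\circ R_\theta$ and integrating in $\theta$, we
get
\[
\|e^{itD}f\|_{L^2_TL^2_\theta L^\infty_r}^2\lesssim
\int_{\R^2}\jb{\xi}^{2\mu}|\hat f(\xi)|^2
\int_0^{2\pi}w(R_{-\theta}\xi)\,d\theta\,d\xi .
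\]
The inner integral is at most
\[
2\pi+\int_{\{\phi\in[0,2\pi]:\ T|\xi||\sin\phi|>1\}}\frac{d\phi}{|\sin\phi|}
\lesssim\ln(2+T|\xi|)\lesssim\ln(2+T)\,\jb{\xi}^{2(\gamma-\mu)},
\]
and Theorem \ref{thm-Stri} follows. \qed

\medskip
If $f\in H^\gamma$ has mode $k$, so does $e^{\pm itD}f$, whose modulus is
therefore radial. In this case \eqref{Stri} says that
\begin{equation}\label{onemode}
\|e^{\pm itD}f\|_{L^2_TL^\infty_x}\lesssim(\ln(2+T))^{1/2}\|f\|_{H^\gamma},
\end{equation}
uniformly in $k$. This is the only case that we shall use.

\section{Almost global existence for the cubic equation}

We now prove Theorem \ref{thm-main}. Let $T\ge1$, and put
\[
\sigma=s-1>1/2,\qquad\Lambda=(\ln(2+T))^{1/2}.
\]
The first lemma takes care of the undifferentiated factors in $N(u)$.

\begin{lem}\label{lem-mult}
For $v\in H^s(\R^2)$ and $h\in H^\sigma(\R^2)$,
\[
\|vh\|_{H^\sigma}\lesssim
\Lambda\big(\|\nabla v\|_{H^\sigma}+T^{-1}\|v\|_{H^\sigma}\big)\|h\|_{H^\sigma}.
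\]
\end{lem}

\begin{proof}
Let $p(\eta)=(T^{-1}+|\eta|)\jb{\eta}^\sigma$. By Cauchy--Schwarz,
\[
\jb{\xi}^{2\sigma}|\hat v*\hat h(\xi)|^2\le K(\xi)
\int p(\eta)^2|\hat v(\eta)|^2\,\jb{\xi-\eta}^{2\sigma}|\hat h(\xi-\eta)|^2\,d\eta,
\]
where
\[
K(\xi)=\int\frac{\jb{\xi}^{2\sigma}\,d\eta}{p(\eta)^2\jb{\xi-\eta}^{2\sigma}}
\lesssim\int\frac{\jb{\eta}^{-2\sigma}+\jb{\xi-\eta}^{-2\sigma}}
{(T^{-1}+|\eta|)^2}\,d\eta .
\]
The disc $|\eta|\le1$ contributes at most $4\pi\ln(1+T)$ to the last
integral. Outside the disc the integrand is
$\lesssim\jb{\eta}^{-2-2\sigma}+\jb{\xi-\eta}^{-2-2\sigma}$. Hence
$K\lesssim\Lambda^2$, and it remains to integrate in $\xi$.
\end{proof}

\subsection{Estimates without angular regularity}
Let $X$ be the Banach space of functions
$u\in C([0,T];H^s)\cap C^1([0,T];H^\sigma)$ with
$\pa u\in L^2_TL^\infty_x$, and let $Y=L^1_TH^\sigma$. We use the norms
\begin{align*}
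\|u\|_X&=\Lambda\sup_{0\le t\le T}
\big(\|\pa u(t)\|_{H^\sigma}+T^{-1}\|u(t)\|_{H^\sigma}\big)
+\|\pa u\|_{L^2_TL^\infty_x},\\
\|F\|_Y&=\Lambda\|F\|_{L^1_TH^\sigma}.
\end{align*}
As a basis for the first derivatives we take
\[
Z_0=\pa_t,\qquad
Z_{\pm1}=\pa_1\pm i\pa_2=e^{\pm i\theta}(\pa_r\pm ir^{-1}\pa_\theta),
\]
so that $Z_j$ sends mode $k$ to mode $k+j$. Then $N(u)$ is a finite linear
combination of terms $M(u,\dots,u)$, where
\[
M(v^1,\dots,v^m)=(Z_{j_1}v^1)(Z_{j_2}v^2)(Z_{j_3}v^3)\,v^4\cdots v^m,
\qquad m\ge3 .
\]
The solution of $\Box u=F$ with data $(f,g)$ is
\[
S(f,g,F)=\cos(tD)f+\frac{\sin(tD)}Dg
+\int_0^t\frac{\sin((t-t')D)}DF(t')\,dt' .
\]

\begin{lem}\label{lem-XY}
For all $v^1,\dots,v^m\in X$,
\begin{equation}\label{multi}
\|M(v^1,\dots,v^m)\|_Y\lesssim\|v^1\|_X\cdots\|v^m\|_X .
\end{equation}
If $f$, $g$ and $F$ all have the same mode $k$, then so does $S(f,g,F)$, and
\begin{equation}\label{linear}
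\|S(f,g,F)\|_X\lesssim\Lambda(\|f\|_{H^s}+\|g\|_{H^\sigma})+\|F\|_Y .
\end{equation}
\end{lem}

\begin{proof}
Two applications of \eqref{Moser} bound the product of the three
derivatives in $L^1_TH^\sigma$ by a sum of terms with two factors in
$L^2_TL^\infty_x$ and one in $L^\infty_TH^\sigma$. This gives
\eqref{multi} for $m=3$. By Lemma \ref{lem-mult},
$\|vF\|_Y\lesssim\|v\|_X\|F\|_Y$, which accounts for the other factors.

Let $u=S(f,g,F)$. It has mode $k$ because $S$ commutes with rotations.
The operator $D^{-1}Z_{\pm1}$ has a symbol of modulus one and shifts modes
by $\pm1$. So the formula for $S$ expresses $Z_ju$ as a sum, over the two
signs, of terms
\[
e^{\pm itD}h+\int_0^te^{\pm i(t-t')D}H(t')\,dt',
\]
where $h$ and $H(t')$ have mode $k+j$,
$\|h\|_{H^\sigma}\lesssim\|f\|_{H^s}+\|g\|_{H^\sigma}$, and
$\|H\|_Y\lesssim\|F\|_Y$. The required bound for $\pa u$ in
$L^\infty_TH^\sigma$ follows from unitarity, and the one in
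$L^2_TL^\infty_x$ from \eqref{onemode} and Minkowski's inequality.
Finally, integrating $\pa_tu$ in time gives
$T^{-1}\|u(t)\|_{H^\sigma}\le\|f\|_{H^\sigma}+\|\pa_tu\|_{L^\infty_TH^\sigma}$.
\end{proof}

\subsection{Summing the modes}
For sequences on $\Z$, let $\|a\|_{\ell^2_b}=\|\jb{k}^ba_k\|_{\ell^2}$.
Since $b>1/2$, we have $\ell^2_b\subset\ell^1$. Together with
$\jb{k+l}^b\lesssim\jb{k}^b+\jb{l}^b$ and Young's inequality, this gives
\begin{equation}\label{conv}
\|a*a'\|_{\ell^2_b}\lesssim\|a\|_{\ell^2_b}\|a'\|_{\ell^2_b}.
\end{equation}
For $E=X$ or $Y$, let $E^b$ consist of the sums $u=\sum_ku_k$, where
$u_k\in E$ has mode $k$ and
\[
\|u\|_{E^b}=\Big(\sum_k\jb{k}^{2b}\|u_k\|_E^2\Big)^{1/2}<\infty .
\]
Such a series converges absolutely in $E$, and $u$ determines the $u_k$.
As a weighted $\ell^2$ sum of closed subspaces of $E$, the space $E^b$ is
complete.

Given $v^1,\dots,v^m\in X^b$, set $a^i_k=\|v^i_k\|_X$. By \eqref{multi},
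$M(v^1,\dots,v^m)$ is the sum, absolutely convergent in $Y$, of the terms
$M(v^1_{k_1},\dots,v^m_{k_m})$. Each term has mode $k_1+\dots+k_m+j$,
where $j=j_1+j_2+j_3\in[-3,3]$. The part of mode $k$ therefore has
$Y$ norm $\lesssim(a^1*\dots*a^m)_{k-j}$, and \eqref{conv} yields
\begin{equation}\label{multi-b}
\|M(v^1,\dots,v^m)\|_{Y^b}\lesssim\|v^1\|_{X^b}\cdots\|v^m\|_{X^b}.
\end{equation}
Also $S(f,g,F)=\sum_kS(f_k,g_k,F_k)$, so \eqref{linear} and
\eqref{angular} yield
\begin{equation}\label{linear-b}
\|S(f,g,F)\|_{X^b}\lesssim
\Lambda\big(\|f\|_{H^{s,b}_\theta}+\|g\|_{H^{s-1,b}_\theta}\big)+\|F\|_{Y^b}.
\end{equation}

\subsection{Existence}
Let $\Pi u=S(f,g,N(u))$. Every term of $N$ has degree at least three. By
\eqref{multi-b}, \eqref{linear-b} and multilinearity, there is $C_0\ge1$,
depending only on $s$, $b$ and the $P_\alpha$, such that
\[
\|\Pi0\|_{X^b}\le C_0\Lambda\ep,\qquad
\|\Pi u-\Pi v\|_{X^b}\le C_0\delta^2\|u-v\|_{X^b}
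\]
whenever $\|u\|_{X^b},\|v\|_{X^b}\le\delta\le1$. Choose
\[
\delta=(2C_0)^{-1/2},\qquad c=(24C_0^3)^{-1},\qquad\ep_0=\sqrt c .
\]
For $\ep\le\ep_0$ and $T=\exp(c\ep^{-2})$ we have
$\Lambda^2\ep^2\le\ep^2\ln(3T)\le3c$, and hence $C_0\Lambda\ep\le\delta/2$.
So $\Pi$ maps the closed ball of radius $\delta$ in $X^b$ into itself with
Lipschitz constant $1/2$. Its fixed point $u$ solves \eqref{SLW}.

Let us check \eqref{class}. By \eqref{angular} and the definition of $X^b$,
the series $\sum_k(u_k,\pa_tu_k)$ converges in
$H^{s,b}_\theta\times H^{s-1,b}_\theta$ uniformly in $t$, so its sum is
continuous with values in that space. Parseval's identity on each circle
gives
\[
\|Z_ju\|_{L^2_TL^\infty_rH^b_\theta}^2
\lesssim\sum_k\jb{k+j}^{2b}\|Z_ju_k\|_{L^2_TL^\infty_x}^2
\lesssim\|u\|_{X^b}^2 .
\]

\subsection{Uniqueness}
Since $H^b_\theta\subset L^\infty_\theta$, every function satisfying
\eqref{class} lies in $X$. We show that there is at most one solution in
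$X$. Let $u,v\in X$ be solutions, and put
\[
z=u-v,\qquad
A(t)=\|\pa u(t)\|_{L^\infty}^2+\|\pa v(t)\|_{L^\infty}^2\in L^1([0,T]).
\]
In this paragraph $C$ may depend on $u$, $v$ and $T$. Both $u$ and $v$ are
bounded because $s>1$, so
\[
|N(u)-N(v)|\le CA(t)\big(|\pa z|+|z||\pa v|\big).
\]
The embedding $H^{1/2}(\R^2)\subset L^4$ gives
$\|z\,\pa v\|_{L^2}\le\|z\|_{L^4}\|\pa v\|_{L^4}\le C\|z\|_{H^1}$. By the
energy inequality, $e(t)=\|z(t)\|_{H^1}+\|\pa_tz(t)\|_{L^2}$ satisfies
$e(t)\le C\int_0^tA(t')e(t')\,dt'$, and Gronwall's lemma shows that $z=0$.
In particular, $u=\bar u$ if the data and the $P_\alpha$ are real. Theorem
\ref{thm-main} is proved. \qed

\section{Discussion}

\subsection{Data with summable modes}
The construction of the solution used only that $\ell^2_b$ is a
convolution algebra contained in $\ell^1$ on which shifts are bounded. We
may therefore replace it by $\ell^1$. The same proof gives a unique
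solution in $X$, with $T=\exp(c\ep^{-2})$, whenever
\[
\sum_k\big(\|f_k\|_{H^s}+\|g_k\|_{H^{s-1}}\big)\le\ep\le\ep_0 .
\]
Lacunary series show that such data need not lie in
$H^{s,b}_\theta\times H^{s-1,b}_\theta$ for any $b>0$.

\subsection{The non-endpoint estimates}
The method of Section 2 also gives the global estimates of Smith, Sogge
and Wang \cite{SSW}, which form the second part of
\cite[Theorem 1.2]{FW}, again with the supremum inside the angular
integral.

\begin{thm}
For $2<q<\infty$,
\[
\|e^{\pm itD}f\|_{L^q_t(\R;L^2_\theta L^\infty_r)}
\le C_q\|f\|_{\dot H^{1-1/q}(\R^2)}.
\]
\end{thm}

\begin{proof}
Suppose first that $\hat f$ is smooth and supported in $|\xi|\le1$. In the
integral defining $G$ in \eqref{G}, remove the factor $e^{it|\xi_1|}$ and,
on each half-line $\pm\xi_2>0$, use the variable $\tau=|\xi|-|\xi_1|$. On
the support of $\hat f$ we have $\tau\le\xi_2^2/|\xi|\le(\xi_2/|\xi|)^2$.
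The embedding $\dot H^{1/2-1/q}(\R)\subset L^q(\R)$ gives
\[
\|G(\cdot,\xi_1)\|_{L^q_t}^2
\lesssim\int\tau^{1-2/q}\frac{|\xi|}{|\xi_2|}|\hat f|^2\,d\xi_2
\le\int\Big(\frac{|\xi_2|}{|\xi|}\Big)^{1-4/q}|\hat f|^2\,d\xi_2 .
\]
Moreover, $\sup_{x_1}|e^{itD}f(x_1,0)|^2\lesssim\int_{-1}^1|G|^2d\xi_1$.
Applying these bounds to $f\circ R_\theta$ and using Minkowski's
inequality in $L^{q/2}_t$, we find
\[
\|e^{itD}f\|_{L^q_tL^2_\theta L^\infty_r}^2
\lesssim\|f\|_{L^2}^2\int_0^{2\pi}|\sin\phi|^{1-4/q}\,d\phi .
\]
The last integral converges because $q>2$.

The support condition is removed as in \cite[Section 3]{JWY}. Scaling and
the triangle inequality give the estimate for every $q\in(2,\infty)$ with
$\dot B^{1-1/q}_{2,1}$ in place of $\dot H^{1-1/q}$. Choose
$2<q_0<q<q_1<\infty$ and write $1/q=(1-\vartheta)/q_0+\vartheta/q_1$. We
conclude by real interpolation \cite{BL}, using
$(L^{q_0}(B),L^{q_1}(B))_{\vartheta,q}=L^q(B)$ for the Banach space
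$B=L^2_\theta L^\infty_r$, and
\[
\big(\dot B^{1-1/q_0}_{2,1},\dot B^{1-1/q_1}_{2,1}\big)_{\vartheta,q}
=\dot B^{1-1/q}_{2,q}\supset\dot H^{1-1/q}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om,
\emph{Interpolation spaces. An introduction}, Springer, Berlin, 1976.

\bibitem{BG} H. Brezis and T. Gallouet,
\emph{Nonlinear Schr\"odinger evolution equations},
Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{FW} D. Fang and C. Wang,
\emph{Almost global existence for some semilinear wave equations with
almost critical regularity},
Comm. Partial Differential Equations \textbf{38} (2013), 1467--1491;
arXiv:1007.0733.

\bibitem{HJLW} K. Hidano, J.-C. Jiang, S. Lee and C. Wang,
\emph{Weighted fractional chain rule and nonlinear wave equations with
minimal regularity},
Rev. Mat. Iberoam. \textbf{36} (2020), 341--356; arXiv:1605.06748.

\bibitem{JWY} J.-C. Jiang, C. Wang and X. Yu,
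\emph{Generalized and weighted Strichartz estimates},
Commun. Pure Appl. Anal. \textbf{11} (2012), 1723--1752; arXiv:1008.5397.

\bibitem{KP} T. Kato and G. Ponce,
\emph{Commutator estimates and the Euler and Navier--Stokes equations},
Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge,
\emph{Almost global existence for some semilinear wave equations},
J. Anal. Math. \textbf{87} (2002), 265--279.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega,
\emph{Oscillatory integrals and regularity of dispersive equations},
Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{MNNO} S. Machihara, M. Nakamura, K. Nakanishi and T. Ozawa,
\emph{Endpoint Strichartz estimates and global solutions for the nonlinear
Dirac equation}, J. Funct. Anal. \textbf{219} (2005), 1--20.

\bibitem{SSW} H. F. Smith, C. D. Sogge and C. Wang,
\emph{Strichartz estimates for Dirichlet-wave equations in two dimensions
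with applications},
Trans. Amer. Math. Soc. \textbf{364} (2012), 3329--3347; arXiv:1012.3183.

\bibitem{So} C. D. Sogge,
\emph{Lectures on non-linear wave equations}, 2nd ed.,
International Press, Boston, 2008.

\bibitem{St} J. Sterbenz,
\emph{Angular regularity and Strichartz estimates for the wave equation},
with an appendix by I. Rodnianski,
Int. Math. Res. Not. 2005, no. 4, 187--231; arXiv:math/0402192.

\bibitem{Tao} T. Tao,
\emph{Spherically averaged endpoint Strichartz estimates for the
two-dimensional Schr\"odinger equation},
Comm. Partial Differential Equations \textbf{25} (2000), 1471--1485;
arXiv:math/9811168.

\bibitem{TaoBook} T. Tao,
\emph{Nonlinear dispersive equations: local and global analysis},
CBMS Regional Conference Series in Mathematics 106,
Amer. Math. Soc., Providence, 2006.

\bibitem{Zh} Y. Zhou,
\emph{Blow up of solutions to the Cauchy problem for nonlinear wave
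equations}, Chinese Ann. Math. Ser. B \textbf{22} (2001), 275--280.

\end{thebibliography}

\end{document}
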